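\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\Rk}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\title{The Impossibility of a Neutral and Precinct-Summable\\ Proportional Voting Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A voting rule is \emph{precinct-summable} if its outcome can be recovered from polynomially many totals reported by each precinct. We prove that no neutral, precinct-summable rule for ranked ballots satisfies Droop proportionality, or any constant-factor approximation of it. With $m$ candidates and $k$ seats, $m^{\Omega(\sqrt{\log k})}$ totals are needed, and a corresponding bound holds for precinct reports of any form. We also construct a neutral rule that is proportional under the Hare quota and uses $m^{O(\log^2 m)}$ totals.
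\end{abstract}

\section{Introduction}

A voting rule is \emph{precinct-summable} if ballots can be counted where they are cast. Under plurality, a precinct reports one total for each candidate. Under many Condorcet rules, it reports one total for each pair. Anyone can add up the published totals and confirm the result, wherever the precinct lines happen to run. The single transferable vote (STV), the standard proportional rule for ranked ballots, lacks this property. Even for one seat, a report that determines its outcome must be exponentially long in the number of candidates. Could a better designed rule be both proportional and precinct-summable?

We prove that no rule that treats candidates symmetrically can be both. Such a rule needs $m^{\Omega(\sqrt{\log k})}$ totals to fill $k$ seats from $m$ candidates. No polynomial in $m$ and $k$ is therefore enough.

The standard of proportionality we use is \emph{Droop proportionality}, the guarantee offered by STV. A group of voters that exceeds $\ell$ quotas, and that ranks a set of at least $\ell$ candidates above all others, must see $\ell$ of them elected. Our result survives if the quota is inflated by any constant factor. The symmetry requirement is \emph{neutrality}: renaming the candidates only renames the winners. Rules may declare ties, so neutrality is not an obstacle by itself. Nor does the result depend on reports being sums. It bounds the length of any report from which the outcome can be reconstructed.

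Section \ref{sec.poly} states the impossibility theorem. Section \ref{sec.quasi} shows that quasi-polynomially many totals do suffice for a neutral rule if the quota is inflated slightly, for instance to the Hare quota. Section \ref{sec.ind} examines each axiom in turn. The two theorems are proved in the appendix.

\medskip
\textbf{Related Literature.} Proportionality for solid coalitions is due to \citet{dummett}, and its Droop form to \citet{woodall}. \citet{chevaleyre} define the \emph{compilation complexity} of a rule, the number of bits needed to summarize part of an electorate, and prove the exponential bound for STV. \citet{xia} and \citet{karia} treat further single-winner and multiwinner rules. These bounds concern particular rules. Whether \emph{some} Droop-proportional rule is summable, with an exponent that does not grow with the number of seats, is a question that has circulated informally in the election-methods community \citep{electowiki}. We know of no published answer. Theorem \ref{thm.main} answers it for all neutral rules.

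The closest impossibility results restrict the questions that voters may be asked. \citet{halpern24} show that plurality and STV cannot be computed from voters' rankings of proper subsets of the candidates. \citet{haghtalab} show that proportionality for solid coalitions cannot be verified from $k$-wise comparisons. Such comparisons do not even reveal first-place counts, whereas we allow arbitrary totals. \citet{halpern23} use profiles with matching low-order marginals to prove query lower bounds for approval ballots, and \citet{kehne} bounds the number of ballots that must be sampled.

\citet{chambers} shows that district-independent aggregation through representatives is a semilattice operation. \citet{mori} obtains an impossibility by letting permutations of the alternatives act on that semilattice. We use neutrality in the same way, on the algebra of precinct reports. The passage from order-independent summaries to a lattice of integer vectors comes from the streaming literature \citep{ganguly,li}. Our moment-matching construction is a variant of the dual polynomial for OR of \citet{spalek}. In the proof of Theorem \ref{thm.quasi}, voters pay for candidates rank by rank, as in the expanding approvals rule of \citet{aziz}.

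\section{Polynomially Many Totals} \label{sec.poly}

Let $C$ be a set of $m$ candidates, and let $k$ be the number of seats, with $1\le k<m$. A \emph{committee} is a set of $k$ candidates. Let $\Rk$ be the set of strict rankings of $C$. A \emph{profile} is a nonzero vector $P$ of nonnegative integers indexed by $\Rk$, where $P(\pi)$ is the number of voters with ranking $\pi$. Write $|P|$ for the number of voters. Merging two precincts adds their profiles. A \emph{rule} $f$ assigns to each profile a nonempty set $f(P)$ of tied winning committees.

A voter \emph{supports} a set $T\subseteq C$ if her first $|T|$ places hold exactly the members of $T$. Let $s_P(T)$ be the fraction of voters in $P$ who support $T$. Our first axiom has a parameter $\alpha\ge1$.

\begin{definition}
$\alpha$-proportionality. A committee $W$ is $\alpha$-proportional at $P$ if $|W\cap T|\ge\ell$ for every $T\subseteq C$ and every integer $1\le\ell\le|T|$ with $s_P(T)>\alpha\ell/(k+1)$. A rule is $\alpha$-proportional if every committee in $f(P)$ is $\alpha$-proportional at $P$, for every $P$.
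\end{definition}

Droop proportionality is the case $\alpha=1$, and the axiom weakens as $\alpha$ grows. The Hare version requires $|W\cap T|\ge\ell$ whenever $s_P(T)\ge\ell/k$. It follows from $(1+\frac1{2k})$-proportionality and implies $2$-proportionality.

A permutation $\rho$ of $C$ relabels rankings, profiles and committees in the natural way.

\begin{definition}
Neutrality. For every profile $P$ and every permutation $\rho$ of $C$, $f(\rho P)=\rho f(P)$.
\end{definition}

The last axiom limits what a precinct has to report. Each ballot may contribute an arbitrary integer to each total.

\begin{definition}
$S$-summability. There is a map $\sigma:\Rk\to\mathbb Z^S$ such that $f(P)$ depends only on $|P|$ and on the $S$ totals $\sum_{\pi}P(\pi)\sigma(\pi)$.
\end{definition}

A family of rules, one for each $m$ and $k$, is \emph{precinct-summable} if $S$ is bounded by a polynomial in $m$ and $k$.

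We also allow reports that are not sums. Call profiles $P$ and $P'$ \emph{interchangeable}, written $P\equiv P'$, if $|P|=|P'|$ and $f(P+Q)=f(P'+Q)$ whenever $Q$ is a profile or zero. Let $N_f(n)$ be the number of interchangeability classes of $n$-voter profiles. A precinct that does not know the other ballots must send different reports for different classes. Hence $\lceil\log_2N_f(n)\rceil$ is the compilation complexity of $f$.

\begin{restatable}{theorem}{thmmain} \label{thm.main}
Let $\alpha\ge1$, and put
\[
d=\left\lfloor\sqrt{\frac{\ln(k+1)}{5\alpha}}\right\rfloor,\qquad B=\binom{\lfloor m/2\rfloor}{d}.
\]
If $f$ is neutral and $\alpha$-proportional, then $N_f(n)\ge\binom{n+B-1}{B-1}$ for every $n\ge1$. If $f$ is also $S$-summable, then $S\ge B-1$. Consequently, for any fixed $\alpha$, no precinct-summable family of rules is neutral and $\alpha$-proportional.
\end{restatable}

For fixed $\alpha$ and large $k$, we have $B=m^{\Omega(\sqrt{\log k})}$. A precinct with at least $B$ voters must send at least $B-1$ bits, whatever the form of its report. The result is asymptotic: $d$ grows slowly, and the bound has no force at the committee sizes used in practice.

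The proof has two parts. First, a neutral rule with short reports can only use information that involves a few candidates at a time. Second, we build $J\approx\sqrt k$ elections that agree on all such information. In the $i$th election, proportionality forces every member of a block of about $2k/(i\ln k)$ candidates to win. Each election is easy to handle by itself. But the harmonic series diverges, and so the forced candidates together outnumber the seats.

Random or asymmetric tie-breaking does not avoid the theorem. If a neutral rule returns lotteries over $\alpha$-proportional committees, the theorem applies to their supports. Next, suppose that $f$ is $\alpha$-proportional and $S$-summable but not neutral, and that the linear span of its totals is closed under relabeling. This holds, for example, for pairwise and positional counts. Consider the rule that returns every committee that is $\alpha$-proportional at all profiles with the given size and totals. It returns at least the committees that $f$ does, and it is neutral. So again $S\ge B-1$.

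\section{Quasi-Polynomially Many Totals} \label{sec.quasi}

Voters can support exponentially many sets, so one might expect the true cost of proportionality to be exponential, as it is for STV. This section shows that it is much lower once the quota is inflated slightly.

A \emph{pattern} is a set of statements of the form ``candidate $c$ is in place $i$.'' For an integer $D$, the \emph{$D$-pattern totals} of a profile count the voters who match each pattern with at most $D$ statements. There are at most $(m^2+1)^D$ such totals, and the empty pattern gives $|P|$. Call two profiles \emph{twins} if they have the same $D$-pattern totals.

The \emph{cautious rule} with parameters $D$ and $\alpha$ returns every committee that is $\alpha$-proportional at all twins of $P$. By construction it is neutral, $\alpha$-proportional and $(m^2+1)^D$-summable, provided that it always returns a committee.

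\begin{restatable}{theorem}{thmquasi} \label{thm.quasi}
Let $0<\eps\le1$. For some $D=O\big(\log m\cdot\log\frac{k+1}{\eps}\big)$, the cautious rule with parameters $D$ and $1+\eps$ returns a committee at every profile.
\end{restatable}

Take $\eps=1/(2k)$ and let $k$ range over all values below $m$. The two theorems then show that the worst-case number of totals needed by a neutral, Hare-proportional rule lies between
\[
m^{\Omega(\sqrt{\log m})}\qquad\text{and}\qquad m^{O(\log^2m)}.
\]
We do not determine the exact exponent, and we make no claim about the running time of the cautious rule. Unlike Theorem \ref{thm.main}, Theorem \ref{thm.quasi} does not cover the exact Droop quota.

\section{Independence of Axioms} \label{sec.ind}

For every fixed $\alpha>1$, any two of the three requirements in Theorem \ref{thm.main} can be met together.

\medskip
\textbf{Summability.} A Droop-proportional committee exists at every profile \citep{woodall,aziz}. The rule that returns all such committees is neutral and $\alpha$-proportional.

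\medskip
\textbf{Proportionality.} The rule that returns the committees with the most first-place votes is neutral and $m$-summable.

\medskip
\textbf{Neutrality.} A standard deterministic sketch \citep[see][]{nelson} suffices here. Write $\alpha=1+\eps$, number the candidates $1,\dots,m$, and choose a prime $p$ between $M=\lceil m(k+1)/\eps\rceil$ and $2M$. For $T\subseteq C$, let $g_T(x)=\sum_{c\in T}x^{c-1}$, a polynomial over $\mathbb F_p$. For each $j\le m$ and $x,y\in\mathbb F_p$, count the voters whose first $j$ places hold a set $T$ with $g_T(x)=y$. This uses $mp^2$ totals.

Let $\hat s(T)$ be the minimum over $x$ of the fraction of voters counted at $(|T|,x,g_T(x))$. The polynomials of two distinct sets agree at fewer than $m$ points. Averaging over $x$ gives
\[
s_P(T)\le\hat s(T)\le s_P(T)+\frac{\eps}{k+1}.
\]
Return every committee that has at least $\ell$ members in $T$ whenever $1\le\ell\le|T|$ and $\hat s(T)>\alpha\ell/(k+1)$. By the second inequality, every Droop-proportional committee qualifies. By the first, the rule is $\alpha$-proportional. Its totals depend on how the candidates were numbered.

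\appendix

\section{Proofs of Results in Section \ref{sec.poly}}

We view profiles and probability distributions over rankings as vectors in $\mathbb R^{\Rk}$, with the usual inner product. Relabeling permutes coordinates, so $(\rho u)\cdot(\rho v)=u\cdot v$. Write $h=\lfloor m/2\rfloor$.

\subsection{Lemmas}

Fix a rule $f$. If $P\equiv P'$, then $P+Q\equiv P'+Q$ for every profile $Q$. It follows that
\[
\Lambda=\{P-P' : P\equiv P'\}
\]
is a subgroup of $\mathbb Z^{\Rk}$. Let $U\subseteq\mathbb R^{\Rk}$ be its orthogonal complement. Interchangeable profiles have the same size, so $U$ contains the constant vectors. If $f$ is neutral, then $P\equiv P'$ implies $\rho P\equiv\rho P'$, so $\Lambda$ and $U$ are closed under relabeling.

The first lemma says that a large $U$ forces long reports.

\begin{lemma} \label{lem.count}
If $\dim U=e$, then $N_f(n)\ge\binom{n+e-1}{e-1}$ for every $n\ge1$.
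\end{lemma}

\begin{proof}
Take a basis $u_1,\dots,u_e$ of $U$, and rankings $\pi_1,\dots,\pi_e$ for which the matrix $(u_i(\pi_j))$ is invertible. If two distinct profiles use only these rankings, their difference is not orthogonal to $U$. So they are not interchangeable. There are $\binom{n+e-1}{e-1}$ such profiles with $n$ voters.
\end{proof}

The second says that, in large electorates, the rule cannot separate profiles that $U$ does not separate.

\begin{lemma} \label{lem.scale}
Let $P$ and $P'$ be profiles with $u\cdot P=u\cdot P'$ for all $u\in U$. Then there are a positive integer $\kappa$ and a profile $R$ such that $t\kappa P+R\equiv t\kappa P'+R$ for every positive integer $t$.
\end{lemma}

\begin{proof}
The integer vector $P-P'$ lies in the real span of $\Lambda\subseteq\mathbb Z^{\Rk}$, and hence in its rational span. So $\kappa(P-P')=Q-R$ for some positive integer $\kappa$ and some profiles $Q\equiv R$. Then
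\[
\kappa P+R=\kappa P'+Q\equiv\kappa P'+R.
\]
Apply this relation $t$ times, each time replacing one copy of $\kappa P$ by $\kappa P'$.
\end{proof}

The third lemma is where neutrality enters. It is an elementary form of the fact that small representations of the symmetric group consist of functions of low degree.

Given distinct candidates $z_1,\dots,z_{J-1},a_1,\dots,a_J$ and a vector $y\in\{0,1\}^J$, let $Q_y$ be the uniform distribution over the rankings in which
\begin{itemize}
\item each place $i<J$ holds $z_i$ if $y_i=0$, and holds $a_i$ if $y_i=1$;
\item place $J$ holds $a_J$.
\end{itemize}
The coordinate $y_J$ has no effect. We keep it so that all $J$ places can be treated alike below.

\begin{lemma} \label{lem.degree}
Suppose that $U$ is closed under relabeling, $d\ge1$, $J+d\le h$, and $\dim U<\binom hd$. For every $u\in U$, the function $y\mapsto u\cdot Q_y$ is a sum of functions that each depend on fewer than $d$ coordinates of $y$.
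\end{lemma}

\begin{proof}
Extend the pairs $\{z_i,a_i\}$, $i<J$, to $h$ disjoint pairs of candidates. Let $\tau_1,\dots,\tau_h$ be the corresponding transpositions. They are commuting involutions, so $U$ is the direct sum of the spaces
\[
U_I=\{u\in U:\ \tau_iu=-u\text{ for }i\in I,\ \ \tau_iu=u\text{ for }i\notin I\},\qquad I\subseteq\{1,\dots,h\}.
\]
Every permutation of the pairs is induced by a relabeling, which permutes these spaces accordingly. Hence $\dim U_I$ depends only on $|I|$. If $d\le|I|\le h-d$, then $\binom h{|I|}\ge\binom hd>\dim U$, and so $U_I=0$.

It suffices to treat a nonzero $u\in U_I$. Suppose that $I$ contains an index $i\ge J$ whose pair does not contain $a_J$. Then $\tau_iQ_y=Q_y$ for all $y$, and so $u\cdot Q_y=-u\cdot Q_y=0$. Otherwise $|I|\le J\le h-d$, and therefore $|I|<d$. Since $Q_y=\big(\prod_{i<J}\tau_i^{y_i}\big)Q_0$, we have
\[
u\cdot Q_y=(u\cdot Q_0)\prod_{i\in I,\ i<J}(-1)^{y_i},
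\]
which depends on fewer than $d$ coordinates.
\end{proof}

The last lemma supplies distributions that such functions cannot tell apart. Let $\mathbf e_i\in\{0,1\}^J$ be the $i$th unit vector.

\begin{lemma} \label{lem.moments}
For all $d,J\ge1$, there are probability distributions $\nu_0,\nu_1,\dots,\nu_J$ on $\{0,1\}^J$ with rational values such that, for each $i\ge1$,
\begin{enumerate}
\item[(i)] $\nu_i$ and $\nu_0$ have the same marginal on every set of fewer than $d$ coordinates;
\item[(ii)] $\nu_i(\mathbf e_i)>2/(5d^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $1\le t\le d$, put $x_t=t^2/d^2$ and $\beta_t=2\binom{2d}{d+t}/\binom{2d}{d}\le2$. Let $g$ be a polynomial of degree less than $d$. Then $t\mapsto g(t^2/d^2)$ has degree less than $2d$, so its finite difference of order $2d$ vanishes:
\[
\sum_{t=-d}^{d}(-1)^t\binom{2d}{d+t}g(t^2/d^2)=0.
\]
Pairing $t$ with $-t$ gives, with both sums over $1\le t\le d$,
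\begin{equation} \label{eq.moments}
\sum_{t\text{ odd}}\beta_t\,g(x_t)=g(0)+\sum_{t\text{ even}}\beta_t\,g(x_t).
\end{equation}

Let $\mu(x)$ be the distribution whose coordinates are independent and equal to $1$ with probability $x$. Let $\mu_i(x)$ be the same distribution with coordinate $i$ set to $1$. Define
\[
Z=\sum_{t\text{ odd}}\frac{\beta_t}{x_t}\le2d^2\cdot\frac{\pi^2}{8}<\frac{5d^2}{2},
\qquad
\nu_0=\frac1Z\sum_{t\text{ odd}}\frac{\beta_t}{x_t}\,\mu(x_t).
\]
The restriction of $\nu_0$ to the event $y_i=1$ is the measure $\frac1Z\sum_{t\text{ odd}}\beta_t\,\mu_i(x_t)$. Obtain $\nu_i$ from $\nu_0$ by replacing this restriction with
\[
\frac1Z\Big(\mu_i(0)+\sum_{t\text{ even}}\beta_t\,\mu_i(x_t)\Big).
\]
If an event involves fewer than $d$ coordinates, its probability under $\mu_i(x)$ is a polynomial in $x$ of degree less than $d$. By \eqref{eq.moments}, the replacement does not change its measure. So $\nu_i$ is a probability distribution and (i) holds. Finally, $\mu_i(0)$ is the point mass at $\mathbf e_i$, so $\nu_i(\mathbf e_i)\ge1/Z$. This gives (ii).
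\end{proof}

\subsection{Proof of Theorem \ref{thm.main}}

\thmmain*

\begin{proof}
By Lemma \ref{lem.count}, the bound on $N_f(n)$ follows if $\dim U\ge B$. This is clear when $d=0$. Suppose, for a contradiction, that $d\ge1$ and $\dim U<B$.

Put $K=k+1$ and $J=\lfloor\sqrt K\rfloor$. Since $d\ge1$, we have $K\ge e^5$. Hence $J+d\le2\sqrt K\le(K-1)/2\le h$, and Lemma \ref{lem.degree} applies.

\emph{Step 1: the candidates.} For $1\le i\le J$, let $b_i=\lfloor2K/(i\ln K)\rfloor$. Each $b_i$ is at least $1$, because $2\sqrt K\ge\ln K$. Also $\sum_{i\le J}1/i>\ln(J+1)>\frac12\ln K$, and so
\[
\sum_{i\le J}b_i>K-J.
\]
Since $J\le K-J+1$ and $K\le m$, we can choose $K$ candidates and divide them into individuals $z_1,\dots,z_{J-1}$ and blocks $A_1,\dots,A_J$ with $1\le|A_i|\le b_i$. For $a\in A_i$, let
\[
T_a=\{z_1,\dots,z_{i-1},a\}.
\]
This set has $i$ members. The sets $T_a$ together contain all $K$ chosen candidates.

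\emph{Step 2: the profiles.} Take $\nu_0,\dots,\nu_J$ from Lemma \ref{lem.moments}. For $0\le i\le J$, generate a ranking as follows. Draw $y$ from $\nu_i$. Independently, draw $a_j$ uniformly from $A_j$ for each $j$. Then draw a ranking from the corresponding distribution $Q_y$. All probabilities are rational. Multiplying by a common denominator gives profiles $P_0,\dots,P_J$ of equal size.

Let $u\in U$, and fix $a_1,\dots,a_J$. By Lemma \ref{lem.degree} and Lemma \ref{lem.moments}(i), $u\cdot Q_y$ has the same expectation under $\nu_i$ as under $\nu_0$. Averaging over $a_1,\dots,a_J$ gives
\begin{equation} \label{eq.same}
u\cdot P_i=u\cdot P_0\qquad\text{for all }u\in U\text{ and }1\le i\le J.
\end{equation}

\emph{Step 3: the coalitions.} Let $a\in A_i$. If $y=\mathbf e_i$ and $a_i=a$, the ranking begins $z_1,\dots,z_{i-1},a$. By Lemma \ref{lem.moments}(ii) and the definitions of $b_i$ and $d$,
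\begin{equation} \label{eq.share}
s_{P_i}(T_a)>\frac{2}{5d^2}\cdot\frac1{|A_i|}\ge\frac{i\ln K}{5d^2K}\ge\frac{\alpha i}{K}.
\end{equation}

\emph{Step 4: too many winners.} By \eqref{eq.same}, Lemma \ref{lem.scale} applies to each pair $P_0,P_i$, and yields $\kappa_i$ and $R_i$. Let $\kappa=\prod_i\kappa_i$ and $R=\sum_iR_i$. Then
\[
f(t\kappa P_0+R)=f(t\kappa P_i+R)\qquad\text{for all }t\ge1\text{ and }1\le i\le J.
\]
The finitely many inequalities \eqref{eq.share} are strict. So for large $t$ they all remain true with $t\kappa P_i+R$ in place of $P_i$. Fix such a $t$, and let $W\in f(t\kappa P_0+R)$. For $a\in A_i$, the committee $W$ is $\alpha$-proportional at $t\kappa P_i+R$. It therefore contains all $i$ members of $T_a$. Thus $W$ contains all $K=k+1$ chosen candidates, which is impossible. This proves the bound on $N_f(n)$.

\emph{Step 5: totals.} Suppose that $f$ is $S$-summable. Profiles with the same size and the same totals are interchangeable. With $n$ voters, each total takes $O(n)$ values, so $N_f(n)=O(n^S)$ as $n\to\infty$. The lower bound has order $n^{B-1}$. Hence $S\ge B-1$.

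Finally, fix $\alpha$ and an exponent $c$. Choose $k$ so large that $d>c$. With this $k$ fixed, $B$ has order $m^d$ as $m\to\infty$. So no polynomial of degree $c$ bounds $S$.
\end{proof}

\section{Proofs of Results in Section \ref{sec.quasi}}

\thmquasi*

\begin{proof}
Put
\[
q=\frac1{k+1},\qquad\delta=\frac{\eps q}{2},\qquad p=q+\delta,\qquad r=\left\lceil\log_2\frac2\delta\right\rceil.
\]
Let $L$ be the least positive integer with $2^r(7/8)^L\le1/k$, and let $D=L(\lceil\log_2m\rceil+1)+r$. Both $r$ and $L$ are $O(\log\frac{k+1}\eps)$, so $D$ has the stated order. Note that $(7/8)^L\le2^{-r}\le\delta/2$.

Fix a profile $P$. A \emph{claim} is a pair $(T,\ell)$ with $1\le\ell\le|T|$ such that some twin $P'$ of $P$ has
\begin{equation} \label{eq.claim}
s_{P'}(T)>(1+\eps)\ell q=\ell(p+\delta).
\end{equation}
A set $W$ \emph{meets} the claim if $|W\cap T|\ge\ell$. It suffices to find a set of at most $k$ candidates that meets every claim, since the remaining seats can be filled arbitrarily.

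\emph{Step 1: inspecting a random ballot.} Draw a voter uniformly at random. An \emph{inspection} of her ballot asks either which candidate is in a given place, or which place a given candidate is in. We will design a procedure that chooses inspections using earlier answers and independent coin tosses. A \emph{record} lists the coin outcomes and the answers. Its probability is the probability of the coin outcomes, times the fraction of voters who match the pattern formed by the answers. This gives the following fact.
\begin{quote}
($*$) If a fixed procedure makes at most $D$ inspections, each record has the same probability under $P$ as under any twin of $P$.
\end{quote}
Probabilities refer to $P$ unless stated otherwise. We may \emph{split} a record into parts by tossing a further coin.

The procedure starts with $D-r$ inspections. For each $i=0,\dots,\lceil\log_2m\rceil$, it inspects $L$ places drawn independently and uniformly from the first $\min(2^i,m)$. For every $j\le m$, one of these ranges has length at least $j$ and less than $2j$. So for any $x$ given places among the first $j$,
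\begin{equation} \label{eq.miss}
\Pr(\text{the initial inspections miss all }x\text{ places})\le\Big(1-\frac{x}{2j}\Big)^L.
\end{equation}

\emph{Step 2: the invariants.} We build $W$ in stages $j=1,\dots,m$, extending the procedure as we go. Each record is either \emph{free} or \emph{assigned} to one member of $W$. A free record also carries a number of \emph{strikes}. Initially $W$ is empty, and all records are free with no strikes. During stage $j$ we maintain three conditions.
\begin{enumerate}
\item[(a)] The records assigned to each $w\in W$ have total probability $p$, and each of them shows $w$ within the first $j$ places.
\item[(b)] No record has more than $r$ inspections beyond the initial ones. For a free record, the number of these inspections equals its number of strikes.
\item[(c)] The potential $\Phi=\mathbb E\big[2^{\text{strikes}}\cdot\mathbf 1\{\text{free}\}\big]$ is at most $1+|W|/k$.
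\end{enumerate}
These conditions carry over from one stage to the next. By (a), $|W|\le1/p<k+1$, so $|W|\le k$. By (b), fact ($*$) applies. Call a free record with $r$ strikes \emph{exhausted}. By (c), the exhausted records have probability at most $2\cdot2^{-r}\le\delta$.

In stage $j$, as long as some claim $(T,\ell)$ with $|T|=j$ is unmet, we add a new member of $T$ to $W$. After stage $m$, all claims are met. It remains to show that each addition can be made while preserving (a)--(c).

Fix such an unmet claim, and a twin $P'$ satisfying \eqref{eq.claim}. A record \emph{agrees} with $T$ if every candidate that it shows within the first $j$ places belongs to $T$. Every record of a supporter of $T$ agrees with $T$. By (a), an agreeing record that is assigned must be assigned to a member of $T$.

\emph{Step 3: the case $\ell\le j/2$.} Let $F$ be the event that the record is free, is not exhausted, and agrees with $T$. For $c\in T\setminus W$, let $F_c$ be the event that $F$ occurs and the voter ranks $c$ within her first $j$ places. One further inspection of the records in $F$ decides $F_c$, so by (b) and ($*$) its probability can be computed under $P'$. A supporter of $T$ falls in $F_c$ unless her record is exhausted or is assigned to one of the at most $\ell-1$ members of $W\cap T$. Hence
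\[
\Pr(F_c)\ge s_{P'}(T)-(\ell-1)p-\delta>p.
\]

Let $\chi_c=-1$ if the voter ranks $c$ within her first $j$ places, and $\chi_c=1$ otherwise. Put
\[
\Delta(c)=\mathbb E\big[2^{\text{strikes}}\cdot\mathbf 1_F\cdot\chi_c\big].
\]
We average over $c\in T\setminus W$, a set of more than $j/2$ candidates. If a voter omits at most $j/4$ members of $T$ from her first $j$ places, her average of $\chi_c$ is at most $0$. Any other voter has more than $j/4$ nonmembers of $T$ in those places. By \eqref{eq.miss}, her record agrees with $T$ with probability at most $(7/8)^L$. So some $c\in T\setminus W$ has
\[
\Delta(c)\le2^r(7/8)^L\le1/k.
\]

Add this $c$ to $W$. For each record in $F$, toss a coin that lands heads with probability $\theta=p/\Pr(F_c)<1$. On heads, inspect the place of $c$. If it is among the first $j$, assign the record to $c$. Otherwise give the record a strike. Then $c$ receives probability exactly $p$, and $\Phi$ changes by $\theta\Delta(c)\le1/k$. So (a)--(c) are preserved.

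\emph{Step 4: the case $\ell>j/2$.} Take any $c\in T\setminus W$. We make no new inspections. Instead, consider all ways of splitting and reassigning the current records such that
\begin{itemize}
\item a record is assigned only to a member of $W\cup\{c\}$ that it shows within the first $j$ places;
\item every record that is currently assigned remains assigned;
\item each member of $W$ receives probability $p$, and $c$ receives at most $p$.
\end{itemize}
These form a nonempty compact polytope. Choose a point at which $c$ receives as much as possible, and suppose that $c$ receives less than $p$. We ignore records of probability zero.

Draw an arrow $v\to w$ if some record assigned to $w$ shows $v$ within the first $j$ places. Let $X$ consist of $c$ and all candidates reachable from $c$. No free record shows a member $v$ of $X$ within the first $j$ places. If one did, we could assign a small part of it to $v$ and shift the same amount backward along each arrow of a path from $c$ to $v$. This would increase the amount that $c$ receives.

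Let $x=|X\cap T|$, so that $1\le x\le|W\cap T|+1\le\ell$. Let $G$ be the event that the record agrees with $T$ and shows a member of $X\cap T$ within the first $j$ places. Every record in $G$ is assigned, and it is assigned to a member of $X\cap T$. Since $c$ receives less than $p$, we get $\Pr(G)<xp$.

Now compute $\Pr(G)$ under $P'$, using ($*$). A supporter of $T$ has all $x$ members of $X\cap T$ within her first $j$ places. By \eqref{eq.miss},
\[
\Pr(G)\ge s_{P'}(T)\,\varphi(x),\qquad\text{where }\varphi(x)=1-\Big(1-\frac x{2j}\Big)^L.
\]
The function $\varphi$ is concave on $[0,\ell]$ and $\varphi(0)=0$. Since $\ell>j/2$, we also have $\varphi(\ell)\ge1-(3/4)^L\ge1-\delta/2$. Using \eqref{eq.claim} and $p+\delta=(1+\eps)q\le1$,
\[
\Pr(G)\ge\ell(p+\delta)\cdot\frac x\ell\Big(1-\frac\delta2\Big)\ge xp.
\]
This is a contradiction, so $c$ receives exactly $p$. Add $c$ to $W$ and adopt the new assignment. No record has become free or gained a strike, so $\Phi$ has not increased. Conditions (a)--(c) are preserved, which completes the proof.
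\end{proof}

\end{document}
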